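\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\qed}{\hfill\ensuremath{\Box}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\smallskip\noindent{\it Proof.}\hskip\labelsep}{\qed\par\medskip}

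\begin{document}
\title{Static vacuum extensions of nearly hyperbolic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Bartnik's static extension problem with a negative cosmological constant. Let $\Omega$ be any bounded domain with smooth connected boundary in hyperbolic space $\Hn$, $n\geq 3$. We prove that every metric on $\Omega$ which is close to the hyperbolic one and has scalar curvature at least $-n(n-1)$ admits an asymptotically hyperbolic static vacuum extension. In contrast with the asymptotically flat theory, local solvability fails at every such domain once the curvature hypothesis is dropped. We identify the first order obstruction.

\vspace{.1cm}\noindent{\it Mathematics Subject Classification:} Primary 53C21, Secondary 83C20, 58J32
\end{abstract}

\section{Introduction.}

This paper concerns the existence of static vacuum metrics outside a compact body when the cosmological constant is negative. A Riemannian metric $g$ and a positive function $w$ on an $n$-manifold, $n\geq3$, form a {\it static vacuum pair} if
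\begin{equation}\label{static}
\nabla_g^2w=w(\Ric_g+ng),\qquad \Delta_gw=nw.
\end{equation}
The basic examples live on hyperbolic space $(\Hn,b)$, which we view as the upper unit hyperboloid in Minkowski space $\R^{n,1}$. They are the pairs $(b,u_a)$, where $a\in\Hn$ and
$$u_a(x)=-\la a,x\ra=\cosh d(a,x).$$

Throughout, $\Omega\subset\Hn$ is a bounded domain whose boundary $\Sigma$ is a smooth, connected, embedded hypersurface, and $E=\Hn\setminus\Omega$. No convexity or further topological condition is imposed. We fix a point $o\in\Omega$ and an integer $s>\frac n2+3$. All Sobolev spaces on subsets of $\Hn$ are taken with respect to the measure $u_o\,dv_b$.

Let $g_\Omega$ be a metric on $\overline\Omega$. A {\it static extension of $g_\Omega$ with center $a$} is a static vacuum pair $(g,w)$ on $E$ such that $g-b$ and $w/u_a-1$ lie in $H^s(E)$, and such that $g$ and $g_\Omega$ induce the same metric and the same mean curvature\footnote{Mean curvatures of $\Sigma$ are traces of second fundamental forms, computed with the unit normal $\nu$ pointing out of $\Omega$.} on $\Sigma$. Its {\it energy} is
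$$\cE=\lim_{r\to\infty}\int_{\partial B_r}U(u_a,g-b)(\nu),\qquad
U(u,h)=u(\Div h-d\tr h)-h(\nabla u,\cdot)+(\tr h)\,du,$$
where $B_r$ is a geodesic ball of radius $r$. Up to a positive constant, $\cE$ is the value on $u_a$ of the mass functional of Wang~\cite{wang} and Chru\'sciel and Herzlich~\cite{ch}. Our main result is the following.

\begin{theorem}[Static Extension Theorem]\label{t1}
There is an $\ve_0>0$, depending on $\Omega$ and $s$, such that every metric $g_\Omega$ on $\overline\Omega$ with
$$\|g_\Omega-b\|_{H^s(\Omega)}<\ve_0\quad\text{and}\quad R_{g_\Omega}\geq -n(n-1)$$
has a static extension $(g,w)$. Moreover:
\begin{enumerate}
\item Its center $a$ lies in a ball which does not depend on $g_\Omega$, and the $H^s(E)$ norms of $g-b$ and $w/u_a-1$ are at most $C\|g_\Omega-b\|_{H^s(\Omega)}$.
\item Outside a compact set, $g-b$, $w/u_a-1$ and all their derivatives are $O(u_a^{-\tau})$ for every $\tau<n$.
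\item Its energy is positive, unless $(\Omega,g_\Omega)$ is isometric to a domain in $\Hn$.
\end{enumerate}
\end{theorem}

The next theorem shows that Theorem~\ref{t1} is not an instance of local well-posedness of the boundary value problem. We call a static extension $(g,w)$ with center $a'$ {\it $\delta$-close} to $(b,u_a)$ if
$$d(a,a')+\|g-b\|_{H^s(E)}+\|w/u_{a'}-1\|_{H^s(E)}<\delta.$$

\begin{theorem}[Balancing Theorem]\label{t2}
Let $g_\Omega^t$ be a smooth path of $H^s$ metrics on $\overline\Omega$ with $g_\Omega^0=b$. Suppose that the vector
$$p=\int_\Omega x\;\frac{d}{dt}\Big|_{t=0}R_{g^t_\Omega}(x)\;dv_b(x)\in\R^{n,1}$$
is nonzero, and let $a\in\Hn$. Then there is a $\delta>0$ such that, for all small $t\neq0$:
\begin{enumerate}
\item If $p$ is not a multiple of $a$, then $g^t_\Omega$ has no static extension which is $\delta$-close to $(b,u_a)$.
\item If $p$ is a multiple of $a$, then $g^t_\Omega$ has such an extension, and it is unique up to diffeomorphisms of $E$ which fix $\Sigma$ pointwise.
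\end{enumerate}
Every vector of $\R^{n,1}$ occurs as $p$. When $p$ is spacelike or null, item 1 applies to every $a\in\Hn$.
\end{theorem}

The static extension problem comes from Bartnik's definition of quasi-local mass~\cite{bar1}. He conjectured that a body with nonnegative scalar curvature, subject to a condition on its boundary mean curvature, has an asymptotically flat static vacuum extension~\cite[Conjecture 7]{bar2}. The conjecture does not hold in full generality~\cite{and2}, but much is known near model solutions. Miao~\cite{miao} and Anderson~\cite{and1} treated data near the round Euclidean sphere, the latter using the elliptic theory of Anderson and Khuri~\cite{ak}. An and Huang treated star-shaped and generic Euclidean hypersurfaces~\cite{ah1}, and generic hypersurfaces in other static backgrounds~\cite{ah2}. For Schwarzschild spheres see~\cite{aaeh,ell}, and for the relation with strict stability of the ADM mass see the recent preprint~\cite{ah3}. The local well-posedness theorems of this theory apply to all nearby boundary data, and so make no use of the scalar curvature of the body.

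A hyperbolic version of the Bartnik mass was studied by Cabrera Pacheco, Cederbaum and McCormick~\cite{ccm}, and Huang and Jang~\cite{hj} proved in the hyperbolic setting that mass minimizers with fixed boundary data are static. This leaves the question of whether static extensions exist. We know of no earlier existence theorem for general nonsymmetric data, even near a geodesic ball. Theorem~\ref{t1} answers the question near every $\Omega$, in all dimensions.

The difficulty peculiar to the hyperbolic problem is that the potential $u_a$ is not constant. It exerts a force on the body, and a static solution exists only if this force vanishes. We therefore treat the center $a$ as an unknown. A variational Lyapunov--Schmidt reduction, of the kind used in~\cite{ab}, identifies static extensions with critical points of a function $F(a)$. The first order part of $F$ is $-\la a,p\ra$, which gives Theorem~\ref{t2}. Under the hypotheses of Theorem~\ref{t1} this part may vanish, as it does when $R_{g_\Omega}=-n(n-1)$. The main tool is then a lower bound for the second variation of the mass on all of $\Hn$, for deformations with a corner along $\Sigma$. Applied to deformations which vanish in $\Omega$, it determines the kernel of the linearized exterior problem, whatever the shape of $\Sigma$. Applied to the body together with its approximate extension, it shows that $F(a)>F(o)$ on a large sphere, so that $F$ has a local minimum.

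\section{Background on the Regge--Teitelboim functional.}\label{sec2}

We need the Hamiltonian of Regge and Teitelboim~\cite{rt} for metrics with a corner along $\Sigma$. Unless we say otherwise, constants may depend on $\Omega$, on $s$ and on an upper bound for $d(o,a)$. Note that $H^s$ is an algebra, and that its norm controls the uniform $C^3$ norm. We fix linear extension operators across $\Sigma$, in both directions, which are bounded on $H^j$ for $j\leq s+1$.

\begin{definition}{\rm
\begin{enumerate}
\item A {\em background} is a pair $(\bar b,\bar u)=\psi^*(b,u_a)$, where $\psi(x)=\exp_xX_0(x)$ and $X_0$ is a small $H^{s+1}$ vector field supported in a fixed bounded neighborhood of $\overline\Omega$.
\item $\cP$ is the space of pairs $\xi=(h,f)$, where $f\in H^1(\Hn)$, and $h$ is a symmetric $2$-tensor of class $H^1$ on $\Omega$ and on $E$ whose two traces on $\Sigma$ have the same tangential part $h^\top$. Its norm is denoted by $\|\xi\|_1$. We let $\cP_0$ be the subspace where $h=0$ on $\Omega$.
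\item $\cX$ is the space of vector fields of class $H^2$ on $\Omega$ and on $E$ whose two traces on $\Sigma$ agree, with norm $\|X\|_2$. For $X\in\cX$ we put
$$\cD X=\big(L_Xb,\;X(u_a)/u_a\big)\in\cP.$$
\end{enumerate}}
\end{definition}

Fix a background. For $\xi\in\cP$ which is small in $H^s$ on each side of $\Sigma$, put $g=\bar b+h$, $w=\bar u(1+f)$, $\rho_g=R_g+n(n-1)$ and
\begin{equation}\label{defI}
I(\xi)=\lim_{r\to\infty}\Big(\int_{\partial B_r}U(u_a,h)(\nu)-\int_{B_r\setminus\Sigma}w\rho_g\,dv_g\Big)-2\int_\Sigma w(H_--H_+)\,d\sigma_g.
\end{equation}
The subscripts $-$ and $+$ refer to the sides $\Omega$ and $E$ of $\Sigma$.

\begin{lemma}\label{first}
The limit exists and does not depend on the center of the balls. Furthermore,
$$I(\xi)=\int_{\Hn\setminus\Sigma}\bar u\,G(\xi,\nabla\xi)\,dv_{\bar b}+\int_\Sigma G_\Sigma(\xi_\pm,\nabla_\Sigma\xi_\pm),$$
where $G$ vanishes to second order at $0$ and $G_\Sigma$ is affine in the tangential derivatives $\nabla_\Sigma\xi_\pm$. Both integrands are smooth in their arguments and in the $1$-jet of the background, with uniform bounds.
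\end{lemma}

\begin{proof}
With derivatives taken with respect to $\bar b$, we have $\rho_g\,dv_g=(\Div J+J_0)\,dv_{\bar b}$, where
$$J^i=\frac{dv_g}{dv_{\bar b}}\,g^{il}g^{jk}(\nabla_jh_{kl}-\nabla_lh_{jk}),\qquad J_0=(n-1)\tr h+O(|h|^2+|\nabla h|^2),$$
and $J_0$ is a function of $h$ and $\nabla h$. Integrate by parts on each side of $\Sigma$. The bulk integrand becomes $J(w)-wJ_0$. Since $\nabla^2\bar u=\bar u\bar b$, its linear part is $\Div(h(\nabla\bar u,\cdot)-(\tr h)d\bar u)$, which we also convert into boundary terms.

On $\partial B_r$ the linear terms cancel $U$. What remains is bounded by $C\int_{\partial B_r}u_a|\xi||\nabla\xi|$, which tends to zero. On each side of $\Sigma$, derivatives of $h$ occur only through $w(\la J,\nu\ra\, d\sigma_{\bar b}+2H\,d\sigma_g)$. Use coordinates with $\Sigma=\{x^1=0\}$, and let $\gamma$ be the metric induced by $g$. The terms of the two summands which contain $\partial_1g$ are $\mp w\sqrt{g^{11}}\,\gamma^{jk}\partial_1g_{jk}\,d\sigma_g$, and they cancel.
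\end{proof}

In particular, $I$ extends to a smooth function of $a$ and $\xi$, where $\xi$ ranges over the elements of $\cP$ with small piecewise $C^1$ norm. Its first variation in the direction $\kappa=(k,\varphi)$ is given by a standard formula (compare~\cite{ak,ah2}):
\begin{align}
I'(\xi)\kappa={}&-\int_{\Hn\setminus\Sigma}\Big(\bar u\varphi\rho_g+\big\la\nabla_g^2w-(\Delta_gw)g-w\Ric_g+\tfrac12w\rho_gg,\,k\big\ra_g\Big)dv_g\notag\\
&+\int_\Sigma\Big(\la S_--S_+,k^\top\ra_g-2\bar u\varphi(H_--H_+)\Big)d\sigma_g.\label{var}
\end{align}
Here $S=wA-(wH+\nu(w))\gamma$, and $A$ is the second fundamental form. Thus $I(0)=0$ and $I'(0)=0$ for every background.

Let $B=I''(0)$ be the Hessian for the background $(b,u_a)$, and define
$$\ell_\xi(\varphi)=B(\xi,(0,\varphi)),\qquad\varphi\in H^1(\Hn).$$
Since $I$ is affine in $f$, the functional $\ell_\xi$ depends only on $h$. If $h\in H^1(\Hn)$, then in the weak sense
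\begin{equation}\label{ell}
\ell_\xi(\varphi)=-\int u_a\varphi\,\big(\Div\Div h-\Delta\tr h+(n-1)\tr h\big)\,dv_b.
\end{equation}

\begin{lemma}\label{hess}
$B$ is a bounded symmetric form on $\cP$, and:
\begin{enumerate}
\item If $\|X_0\|_{H^{s+1}}$ and the piecewise $C^1$ norm of $\xi$ are at most $\ve$, with $\ve$ small, then
$$|I'(\xi)\kappa-B(\xi,\kappa)|\leq C\ve\|\xi\|_1\|\kappa\|_1,\qquad |I(\xi)-\tfrac12B(\xi,\xi)|\leq C\ve\|\xi\|_1^2.$$
\item $B(\cD X,\kappa)=0$ for all $X\in\cX$ and $\kappa\in\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{first}, $I''(\xi)(\kappa,\kappa')$ is a sum of three kinds of terms. There are bulk terms, bilinear in the $1$-jets of $\kappa$ and $\kappa'$, and there are boundary terms $\int_\Sigma c_0\,\kappa\kappa'$ and $\int_\Sigma c_1\,\kappa\nabla_\Sigma\kappa'$. The last of these is bounded by $C\|c_1\|_{C^1}\|\kappa\|_{H^{1/2}(\Sigma)}\|\kappa'\|_{H^{1/2}(\Sigma)}$, and so $B$ is bounded. The coefficients of $I''(\xi)$ differ from those of $B$ by $O(\ve)$, in $C^1$ for $c_1$ and uniformly for the others (relative to the weight $u_a$). Integrating along the segment from $0$ to $\xi$ gives item {\it 1}.

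For item {\it 2}, by linearity and density it suffices to treat two kinds of compactly supported fields: those which are smooth on $\Hn$, and those which are smooth on $E$ and vanish on $\overline\Omega$. In both cases, the pull-backs of $(b,u_a)$ by the flow of $X$ are static vacuum on each side of $\Sigma$, and the quantities $\gamma$, $A$, $w$, $\nu(w)$ agree across $\Sigma$. By \eqref{var} these pull-backs are critical points of $I$. Now differentiate along the flow.
\end{proof}

\section{Background on the linearized Einstein operator.}\label{sec3}

In this section and the next we write $u=u_a$. A pair $(g,w)$ is static vacuum exactly when $\hat g=w^2dt^2+g$ satisfies $\Ric_{\hat g}=-n\hat g$. As in~\cite{acd}, we take $t\in\R/\mathbb Z$ and work on
$$N=(\R/\mathbb Z)\times\Hn,\qquad\hat b=u^2dt^2+b.$$
This is a complete hyperbolic manifold of bounded geometry. It is conformally compact, with defining function $1/u$.

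We identify $\xi=(h,f)$ with the tensor $\hat\xi=h+2fu^2dt^2$. In this way pairs correspond to the symmetric tensors on $N$ which are invariant under translations and reflections in $t$. Likewise, vector fields on $\Hn$ correspond to the invariant vector fields on $N$. The Sobolev norms on $\Hn$ and on $N$ are equivalent, and $\cD X$ corresponds to $L_X\hat b$. Using the operators of $(N,\hat b)$, define
$$\beta\xi=\Div\hat\xi-\tfrac12d\tr\hat\xi,\qquad P\hat\xi=\nabla^*\nabla\hat\xi-2\hat\xi+2(\tr\hat\xi)\hat b.$$
Commuting derivatives gives
\begin{equation}\label{bD}
\beta\cD X=-(\nabla^*\nabla+n)X.
\end{equation}
For $j\geq0$, this operator is an isomorphism $H^{j+2}\to H^j$, both on $\Hn$ and on $E$ with the Dirichlet condition.

The linearization of $\Ric_{\hat g}+n\hat g$ at $\hat b$ is $\frac12P\hat\xi+\frac12L_{\beta\xi}\hat b$; see~\cite{besse}. Its trace is the linearized scalar curvature
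\begin{equation}\label{scal}
\hat R'(\xi)=\tfrac12(\nabla^*\nabla+2n)\tr\hat\xi+\Div\beta\xi,
\end{equation}
which vanishes when $\xi=\cD X$. From $R_{\hat g}=R_g-2\Delta_gw/w$ we get
$\int_N\varphi\,\hat R'(0,f)=2q(f,\varphi)$, where
\begin{equation}\label{q}
q(f,\varphi)=\int_{\Hn}\big(\la\nabla(uf),\nabla\varphi\ra+nuf\varphi\big)dv_b,\qquad
q(f,f)=\int_{\Hn}u\big(|\nabla f|^2+\tfrac n2f^2\big)dv_b.
\end{equation}
The same identity shows that $I$ has the same smooth compactly supported variations as the Einstein--Hilbert action $-\int_N(R_{\hat g}+n(n-1))\,dv_{\hat g}$. Hence, for pairs of class $H^1(\Hn)$ and in the weak sense,
\begin{equation}\label{BP}
B(\xi,\kappa)=\frac12\int_N\big\la P\hat\xi,\;\hat\kappa-\tfrac12(\tr\hat\kappa)\hat b\big\ra-\int_N\la\beta\xi,\beta\kappa\ra.
\end{equation}

We will use Koiso's Bochner argument~\cite{koiso}. For a trace-free symmetric tensor $k\in H^1(N)$, integration by parts gives
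$$\int_N|\nabla k|^2=\int_N\Big(\tfrac12\sum|\nabla_ik_{jl}-\nabla_jk_{il}|^2+|\Div k|^2+(n+1)|k|^2\Big),$$
and therefore
\begin{equation}\label{koiso}
\int_N\big(|\nabla k|^2-2|k|^2\big)\geq\frac{n-1}{n+2}\int_N\big(|\nabla k|^2+|k|^2\big).
\end{equation}
On pure trace tensors $P$ acts as $\nabla^*\nabla+2n$. So $P$ has no $L^2$ kernel, and we have the following special case of Theorem C and Proposition D in~\cite{lee}.

\begin{theorem}[Lee's Isomorphism Theorem]\label{Lee}
For $j\geq0$, $0<\alpha<1$ and $0<\tau<n$, the operator $P\colon u^{-\tau}C^{j+2,\alpha}(N)\to u^{-\tau}C^{j,\alpha}(N)$ is an isomorphism.
\end{theorem}

\section{The linearized extension problem.}\label{sec4}

Positivity of the mass for small perturbations of $\Hn$ was proved in all dimensions by Barzegar, Chru\'sciel and Nguyen~\cite{bcn}. We need a version for the second variation which allows a corner and an error in the constraint. It is essential that the constant on the left below does not depend on $a$.

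\begin{theorem}\label{coer}
For every $\xi=(h,f)\in\cP$ there is an $X\in\cX$ with $\|X\|_2\leq C\|\xi\|_1$ and
$$\frac{n-1}{2(n+2)}\int_{\Hn\setminus\Sigma}u_a\Big(|h-L_Xb|^2+|\nabla(h-L_Xb)|^2\Big)dv_b\leq B(\xi,\xi)+C\|\xi\|_1\|\ell_\xi\|.$$
\end{theorem}

\begin{proof}
The jump of $h$ across $\Sigma$ has no tangential part, so it equals $\nu\otimes z+z\otimes\nu$ for some $z\in H^{1/2}(\Sigma)$. By the trace theorem there is a $Z\in\cX$ which vanishes on $\overline\Omega$, has exterior normal derivative $z$, and satisfies $\|Z\|_2\leq C\|\xi\|_1$. By Lemma~\ref{hess}, subtracting $\cD Z$ from $\xi$ changes neither $B(\xi,\xi)$ nor $\ell_\xi$. Thus we may assume that $h\in H^1(\Hn)$.

By \eqref{q} and the Lax--Milgram theorem, there is an $f_*\in H^1(\Hn)$, of norm at most $C\|\xi\|_1$, such that $\xi_*=(h,f_*)$ satisfies $\hat R'(\xi_*)=0$. By \eqref{bD} there is an $X\in H^2(\Hn)$, of norm at most $C\|\xi\|_1$, such that $\kappa=\xi_*-\cD X$ satisfies $\beta\kappa=0$. Since also $\hat R'(\kappa)=0$, equation \eqref{scal} gives $\tr\hat\kappa=0$. By Lemma~\ref{hess} and \eqref{BP},
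$$B(\xi,\xi)+2\ell_\xi(f_*-f)=B(\xi_*,\xi_*)=B(\kappa,\kappa)=\frac12\int_N\big(|\nabla\hat\kappa|^2-2|\hat\kappa|^2\big).$$
The slices $\{t\}\times\Hn$ are totally geodesic in $N$, and $\hat\kappa$ restricts on them to $h-L_Xb$. The theorem now follows from \eqref{koiso}.
\end{proof}

We next fix the gauge on $E$. Write $(\cdot,\cdot)_E$ for the inner product of $L^2(E,u\,dv_b)$, and set
$$T(\xi,\kappa)=B(\xi,\kappa)+(\beta\xi,\beta\kappa)_E,\qquad\xi,\kappa\in\cP.$$
By \eqref{defI}, for $\xi,\kappa\in\cP_0$ this number depends only on their restrictions to $E$. So $T$ is a symmetric form on
$$\cP_E=\{(h,f)\in H^1(E): h^\top=0\text{ on }\Sigma\}.$$
When necessary, we regard $\cP_E$ as a subspace of $\cP_0$ by extending $f$ with the fixed extension operator.

Let $\fg$ be the space of Killing fields of $\Hn$. For $K\in\fg$, let $Y_K\in\cX$ be the field which equals $K$ on $\Omega$ and solves $\beta\cD Y_K=0$ on $E$. Put $\kappa_K=\cD Y_K\in\cP_0$. By Lemma~\ref{hess},
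\begin{equation}\label{ker}
T(\xi,\kappa_K)=0\quad\text{for all }\xi\in\cP.
\end{equation}
The field $Y_K$ is analytic in the interior of the connected set $E$. If $\kappa_K$ vanishes on an open subset of $E$, then $Y_K$ is a square integrable Killing field on $E$. It is then zero, so $K$ vanishes on $\Sigma$, and $K=0$. Fix, independently of $a$, a nonzero smooth function $\chi_0\geq0$ with compact support in the interior of $E$. Define $\pi\colon\cP\to\fg^*$ by
$$\la\pi\xi,\lambda\ra=\int_E\chi_0\la\xi,\kappa_\lambda\ra\,dv_b,\qquad\lambda\in\fg.$$
We have just shown that $\la\pi\kappa_K,\lambda\ra$ is an inner product on $\fg$. The map $\pi$ depends smoothly on $a$.

Finally, let $\cY\subset\cP_E^*$ be the Banach space of functionals
$$\kappa=(k,\varphi)\mapsto(\sigma,\kappa)_E+\int_\Sigma\big\la\sigma',(k(\nu,\cdot),\varphi)\big\ra,\qquad\sigma\in H^{s-2}(E),\quad\sigma'\in H^{s-3/2}(\Sigma).$$

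\begin{proposition}\label{lin}
The map
$$(\xi,\lambda)\mapsto\big(T(\xi,\cdot)-\la\pi\,\cdot\,,\lambda\ra,\;\pi\xi\big)$$
is an isomorphism $\cP_E\times\fg\to\cP_E^*\times\fg^*$. It restricts to an isomorphism $(\cP_E\cap H^s)\times\fg\to\cY\times\fg^*$.
\end{proposition}

\begin{proof}
We first prove that
\begin{equation}\label{apriori}
\|\xi\|_1\leq C\big(\|T(\xi,\cdot)\|_{\cP_E^*}+|\pi\xi|\big),\qquad\xi\in\cP_E.
\end{equation}
If not, there are $\xi_j=(h_j,f_j)\in\cP_E$ of norm one with $T(\xi_j,\cdot)\to0$ and $\pi\xi_j\to0$. We pass to subsequences without comment.

Test against $\cD Z_j$, where $Z_j=0$ on $\overline\Omega$ and $\beta\cD Z_j=\beta\xi_j$ on $E$. This gives $\beta\xi_j\to0$ in $L^2(E)$, and so $B(\xi_j,\cdot)\to0$ in $\cP_0^*$. In particular, $B(\xi_j,\xi_j)\to0$ and $\ell_{\xi_j}\to0$. Theorem~\ref{coer} provides a bounded sequence $X_j\in\cX$ with $h_j-L_{X_j}b\to0$ in $H^1$ on both sides of $\Sigma$.

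On $\Omega$ this says that $L_{X_j}b\to0$ in $H^1$. Recall that $\nabla^2X$ is a pointwise linear expression in $\nabla L_Xb$ and $X$. By Rellich's theorem, $X_j$ therefore converges in $H^2(\Omega)$ to a Killing field. As $\Omega$ is connected, the limit is the restriction of some $K\in\fg$. After changing $X_j$ by $o(1)$ in $\cX$, we have $X_j=K$ on $\Omega$. Then
$$\xi_j-\cD X_j=(0,f'_j)+o(1),$$
where $f'_j$ is bounded in $H^1$ and $B((0,f'_j),\cdot)\to0$ in $\cP_0^*$.

We claim that $f'_j\to0$ in $H^1(E)$. Put $v_j=uf'_j$. By \eqref{ell},
$$\nabla^2v_j-(\Delta v_j)b+(n-1)v_jb\to0$$
as functionals on tensors in $H^1_0(E)$. Taking the trace, the same holds for $\Delta v_j-nv_j$, and hence for $\nabla^2v_j-v_jb$. A weak limit $v$ solves $\nabla^2v=vb$ on $E$, so it is the restriction of a linear function on $\R^{n,1}$. Since $v/u\in L^2(E)$, we have $v=0$. Thus $v_j\to0$ in $L^2(E\cap B_r)$ for every large $r$. On this smooth bounded domain we have Ne\v{c}as's inequality~\cite{necas},
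$$\|\omega\|_{L^2}\leq C(\|\omega\|_{H^{-1}}+\|\nabla\omega\|_{H^{-1}}).$$
With $\omega=dv_j$ it gives $v_j\to0$ in $H^1(E\cap B_r)$. Let $\chi$ vanish near $\overline\Omega$ and equal one outside a compact set. Then
$$q(\chi f'_j,\chi f'_j)=q(f'_j,\chi f'_j)-q((1-\chi)f'_j,\chi f'_j)\to0,$$
and the claim follows from \eqref{q}.

So $\xi_j=\cD X_j+o(1)$ on $E$, where $X_j=K$ on $\Sigma$ and $\beta\cD X_j\to0$. By \eqref{bD}, $X_j\to Y_K$, and thus $\xi_j\to\kappa_K$ on $E$. Since $\pi\xi_j\to0$, we get $K=0$. This contradiction proves \eqref{apriori}.

By \eqref{ker} and \eqref{apriori}, the operator $T\colon\cP_E\to\cP_E^*$ has closed range and kernel $\{\kappa_K\}$. By symmetry, its range is the annihilator of the kernel. The functionals $\la\pi\,\cdot\,,\lambda\ra$ form a complement to this range, which proves the first statement.

For the second statement, \eqref{var} and an integration by parts show that $T$ maps $\cP_E\cap H^s$ boundedly into $\cY$. Conversely, suppose that $T(\xi,\cdot)\in\cY$. We use difference quotients, with \eqref{apriori} in place of coercivity. Let $V$ be a smooth compactly supported vector field on $E$ which is tangent to $\Sigma$. Its flow preserves $\cP_E$. The derivative of $T$ along the flow is again a form of the type described in the proof of Lemma~\ref{hess}, and so it is bounded on $\cP_E$. Moreover, an element of $\cY$ stays in $\cP_E^*$ after $s-1$ such differentiations. By induction, \eqref{apriori} gives $L_{V_1}\cdots L_{V_j}\xi\in H^1(E)$ for all such fields $V_i$ and all $j\leq s-1$. By \eqref{BP}, $P\hat\xi$ is of class $H^{s-2}$ on $E$. Since the leading part of $P$ is the Laplacian, this equation controls the remaining normal derivatives near $\Sigma$. Away from $\Sigma$, we sum the interior estimates over unit balls. Hence $\xi\in H^s(E)$.
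\end{proof}

\section{Proofs of the main theorems.}\label{sec5}

We first reduce the extension problem to a finite dimensional one. No sign condition on the scalar curvature is needed for this step.

Fix a background $(\bar b,\bar u)=\psi^*(b,u_a)$ and a metric $g_\Omega=\bar b+h_\Omega$, and write $\rho=\rho_{g_\Omega}$. Consider pairs $\xi=(h,f)$ on $E$ with $h^\top=h_\Omega^\top$. We regard them as elements of $\cP$ by putting $h=h_\Omega$ on $\Omega$ and extending $f$. Define
\begin{equation}\label{defL}
\cA(\xi)=I(\xi)+\int_\Omega w\rho\,dv_{g_\Omega},\qquad
\cL(\xi)=\cA(\xi)+\frac12\int_E\bar u\,|\bar\beta\xi|^2\,dv_{\bar b},
\end{equation}
where $\bar\beta$ is the operator $\beta$ of the background. The integral over $\Omega$ cancels the one in \eqref{defI}. Thus $\cA$ depends only on $a$, on the pair $(g,w)$ on $E$, and on the mean curvature of $g_\Omega$. In particular, the choice of the extension of $f$ is irrelevant. We will use two properties of $\cA$.
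\begin{enumerate}
\item[(i)] By \eqref{var}, $\cA'(\xi)$ vanishes on $\cP_E$ if and only if $(g,w)$ is a static extension of $g_\Omega$.
\item[(ii)] Let a diffeomorphism of $E$ fix $\Sigma$ pointwise and agree with an isometry $\theta$ of $\Hn$ outside a compact set. By \eqref{defI}, $\cA$ is unchanged if we pull back $(g,w)$ by it and replace $a$ by $\theta^{-1}(a)$.
\end{enumerate}

\begin{proposition}\label{red}
Let $r_0>0$, and suppose that $\|X_0\|_{H^{s+1}}+\|h_\Omega\|_{H^s(\Omega)}\leq\ve$, with $\ve$ small depending on $r_0$. For $d(o,a)\leq r_0$, the system
\begin{equation}\label{LS}
h^\top=h_\Omega^\top,\qquad\pi\xi=0,\qquad\cL'(\xi)\kappa=\la\pi\kappa,\lambda\ra\quad\text{for all }\kappa\in\cP_0
\end{equation}
has a unique solution $(\xi_a,\lambda_a)$ in a fixed neighborhood of zero in $H^s(E)\times\fg$. This solution has norm at most $C\|h_\Omega\|_{H^s(\Omega)}$ and depends smoothly on $(a,X_0,h_\Omega)$. Put $F(a)=\cL(\xi_a)$. Then:
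\begin{enumerate}
\item Outside a compact set, $\xi_a$ and all its derivatives are $O(u_a^{-\tau})$ for every $\tau<n$.
\item $dF(a)=0$ if and only if $\lambda_a=0$. In this case $\xi_a$ defines a static extension of $g_\Omega$ with center $a$ and energy $F(a)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\xi^0=(h^0,0)$, where $h^0$ is the fixed extension of $h_\Omega$, and take $\xi-\xi^0\in\cP_E\cap H^s$ as the unknown. By \eqref{var}, $\cL'(\xi)$ is an element of $\cY$ which depends smoothly on $(\xi,a,X_0,h_\Omega)$. When $h_\Omega=0$, the pair $(0,0)$ solves \eqref{LS} for every background. When also $X_0=0$, the linearized system is the isomorphism of Proposition~\ref{lin}. The first assertions follow from the implicit function theorem and the compactness of the ball $d(o,a)\leq r_0$. We now drop the subscript $a$ from $\xi$ and $\lambda$.

Outside a compact set, \eqref{LS} and \eqref{BP} give a quasilinear elliptic system
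$$P\hat\xi=Q(\xi,\nabla\xi,\nabla^2\xi),$$
where $Q$ vanishes to second order at zero. The unweighted $H^s$ norm of $\xi$ on the unit ball about $x$ is $O(u_a(x)^{-1/2})$. By interior regularity, the decay in item {\it 1} holds for $\tau=\frac12$. If it holds for some $\tau<n$, then $Q$ and its derivatives are $O(u_a^{-2\tau})$. Applying Theorem~\ref{Lee} to a cutoff of $\hat\xi$, we obtain the decay for every exponent less than $\min\{2\tau,n\}$. Iteration proves item {\it 1}.

For item {\it 2}, put $W=\bar\beta\xi$, with $L^2(E)$ norm $\|W\|$. Let $Z\in H^2(E)$ vanish on $\Sigma$. By (ii) and density, $\cA'(\xi)$ annihilates the pair $(L_Zg,Z(w)/\bar u)\in\cP_E$. This pair differs from $\cD Z$ by $O(\ve\|Z\|_2)$ in $H^1$. Using it in \eqref{LS}, we find
\begin{equation}\label{bianchi}
\la\pi\cD Z,\lambda\ra-(W,\beta\cD Z)_E=O\big(\ve(|\lambda|+\|W\|)\|Z\|_2\big).
\end{equation}
Choosing $Z$ with $\beta\cD Z=W$ gives
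\begin{equation}\label{W}
\|W\|\leq C|\lambda|.
\end{equation}

Now let $K\in\fg$ have norm one, and put $a(t)=e^{-tK}a$. Choose a smooth function $\chi$ which vanishes near $\overline\Omega$ and near the support of $X_0$, and which equals one outside a compact set. Let $\Theta_t$ be the flow of $\chi K$, and let $Y=(1-\chi)K$. Denote by $\xi(t)$ the pair which represents $\Theta_t^*(g,w)$ relative to the background $\psi^*(b,u_{a(t)})$. Outside a compact set we have $\xi(t)=\Theta_t^*\xi$. Differentiating at $t=0$ gives
\begin{equation}\label{xidot}
\dot\xi=L_{\chi K}\xi-\cD Y+O(\ve),
\end{equation}
where the error has fixed compact support and is measured in $C^1$. The field $K$ and its derivatives are $O(u_a)$. Since $n\geq3$, we may take $\tau>\frac n2+1$ in item {\it 1}. It follows that $t\mapsto\xi(t)$ is differentiable in $H^1\cap C^1$, with $\dot\xi\in\cP_E$.

By (ii), $\cA$ is constant along this path. The last term of $\cL$ would also be constant if it were computed for $\Theta_t^*\xi$ and the background $\Theta_t^*(\bar b,\bar u)$. The two integrands agree outside a compact set. Comparing them by means of \eqref{xidot}, we get
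$$\frac{d}{dt}\Big|_{t=0}\cL(\xi(t))=-(W,\beta\cD Y)_E+O(\ve\|W\|).$$
By the chain rule and \eqref{LS}, the left side equals
$$\partial_a\cL(\dot a)+\la\pi\dot\xi,\lambda\ra=\partial_a\cL(\dot a)-\la\pi\cD Y,\lambda\ra+O(\ve|\lambda|).$$
Differentiating the condition $\pi\xi_a=0$ in $a$ gives $\pi\,\partial_a\xi_a=O(\ve)$, and so $dF(\dot a)=\partial_a\cL(\dot a)+O(\ve|\lambda|)$. Together with \eqref{W}, these equations yield
$$dF(\dot a)=\la\pi\cD Y,\lambda\ra-(W,\beta\cD Y)_E+O(\ve|\lambda|).$$
Add \eqref{bianchi} with $Z=Y_K-Y$. Since $\beta\kappa_K=0$ on $E$, the result is
$$dF(\dot a)=\la\pi\kappa_K,\lambda\ra+O(\ve|\lambda|).$$
The first term on the right is an inner product of $K$ and $\lambda$, and the vectors $\dot a$ span $T_a\Hn$. Hence, for small $\ve$, $dF(a)=0$ if and only if $\lambda=0$.

If $\lambda=0$, then $W=0$ by \eqref{W}, and so $\cA'(\xi)=0$ on $\cP_E$. By (i) we have a static extension. In particular, $\rho_g=0$ on $E$ and $H_+=H_-$, so that $F(a)=\cA(\xi)=\cE$.
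\end{proof}

The metric $g_\Omega$ may be much closer to some other hyperbolic metric than it is to $b$. The next lemma chooses the background accordingly.

\begin{lemma}\label{slice}
If $\|g_\Omega-b\|_{H^s(\Omega)}$ is small, then $X_0$ can be chosen so that
$$\|X_0\|_{H^{s+1}}+\|h_\Omega\|_{H^s(\Omega)}\leq C\|g_\Omega-b\|_{H^s(\Omega)}$$
and
$$\|h_\Omega\|_{H^1(\Omega)}\leq C\|h_\Omega-L_Xb\|_{H^1(\Omega)}\quad\text{for all }X\in H^2(\Omega).$$
Here $h_\Omega=g_\Omega-\psi^*b$, and $C$ depends only on $\Omega$ and $s$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection of $L^2(\Omega,dv_b)$ onto $\{L_Xb:X\in H^1(\Omega)\}$. Then $\Pi k=L_Xb$, where $X\perp\fg$ is the weak solution of the traction problem
$$\Div(L_Xb-k)=0\ \text{ in }\Omega,\qquad(L_Xb-k)(\nu,\cdot)=0\ \text{ on }\Sigma.$$
This problem is coercive by Korn's inequality, and elliptic regularity gives $\|X\|_{H^{j+1}}\leq C\|k\|_{H^j}$ for $0\leq j\leq s$; see~\cite{mclean}. Consequently, the smooth map $X\mapsto\Pi((\exp X)^*b-b)$, from $\{X\in H^{s+1}(\Omega):X\perp\fg\}$ to $\Pi(H^s(\Omega))$, has an invertible derivative at zero. The inverse function theorem gives a field $X_0$ with $\Pi h_\Omega=0$ and with the first estimate. We extend it to $\Hn$ with fixed compact support. The second estimate holds because $h_\Omega=(1-\Pi)(h_\Omega-L_Xb)$ and $\Pi$ is bounded on $H^1(\Omega)$.
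\end{proof}

\vspace{.2cm}

\noindent{\bf Proof of Theorem~\ref{t1}.} Choose $X_0$ by Lemma~\ref{slice}. Apply Proposition~\ref{red} with $\ve=C\|g_\Omega-b\|_{H^s(\Omega)}$ and with a radius $r_0$ to be fixed below. Since $\rho\geq0$, the number
$$\mu=\|h_\Omega\|^2_{H^1(\Omega)}+\int_\Omega\rho\,dv_b$$
is nonnegative. If $\mu=0$, then $g_\Omega=\psi^*b$, and $\psi^*(b,u_o)$ is the required extension. Assume that $\mu>0$. We will estimate $F$ in terms of $\mu$, which may be far smaller than $\ve^2$.

Let $(\xi,\lambda)=(\xi_a,\lambda_a)$. From $0\leq\rho\leq C\ve$ we get $\|\rho\|_{L^2(\Omega)}\leq C\sqrt{\ve\mu}$. By \eqref{defL}, \eqref{LS} and Lemma~\ref{hess},
\begin{equation}\label{approx}
|T(\xi,\kappa)-\la\pi\kappa,\lambda\ra|\leq C\big(\ve\|\xi\|_1+\sqrt{\ve\mu}\big)\|\kappa\|_1\quad\text{for all }\kappa\in\cP_0.
\end{equation}
The pair $\xi^0$ from the proof of Proposition~\ref{red} satisfies $\|\xi^0\|_1\leq C\sqrt\mu$. Apply the first statement of Proposition~\ref{lin} to $(\xi-\xi^0,\lambda)$, and absorb the term $\ve\|\xi\|_1$. This gives
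\begin{equation}\label{H1}
\|\xi\|_1\leq C\sqrt\mu.
\end{equation}
So the right side of \eqref{approx} is at most $C\sqrt{\ve\mu}\,\|\kappa\|_1$.

We now make three choices of $\kappa$ in \eqref{approx}. By \eqref{ker}, the choice $\kappa=\kappa_\lambda$ gives $|\lambda|\leq C\sqrt{\ve\mu}$. Next take $\kappa=\cD Z$, where $Z=0$ on $\overline\Omega$ and $\beta\cD Z=\beta\xi$ on $E$. This gives $\|\beta\xi\|_{L^2(E)}\leq C\sqrt{\ve\mu}$. Finally, the choice $\kappa=(0,\varphi)$ gives
\begin{equation}\label{ellsmall}
\|\ell_\xi\|\leq C\sqrt{\ve\mu}.
\end{equation}
By Lemma~\ref{hess}, \eqref{H1} and the bound on $\beta\xi$,
\begin{equation}\label{Fexp}
F(a)=\tfrac12B(\xi,\xi)+\int_\Omega u_a\rho\,dv_b+O(\ve\mu).
\end{equation}

At $a=o$ the constants above do not depend on $r_0$. Hence \eqref{H1} and \eqref{Fexp} give
\begin{equation}\label{upper}
F(o)\leq C_0\mu,
\end{equation}
where $C_0$ depends only on $\Omega$ and $s$. For a lower bound, apply Theorem~\ref{coer} to $\xi$, and keep only the integral over $\Omega$, where $h=h_\Omega$. By Lemma~\ref{slice}, \eqref{H1}, \eqref{ellsmall} and \eqref{Fexp},
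\begin{equation}\label{lower}
F(a)\geq\Big(c_0\min_{\overline\Omega}u_a-C(r_0)\sqrt\ve\Big)\mu,
\end{equation}
where $c_0>0$ also depends only on $\Omega$ and $s$.

Fix $r_0$ so large that $c_0\min_{\overline\Omega}u_a\geq C_0+c_0$ whenever $d(o,a)=r_0$. Then take $\ve_0$ so small that Proposition~\ref{red} and the estimates above apply, and $C(r_0)\sqrt\ve\leq c_0/2$. By \eqref{upper} and \eqref{lower}, $F>F(o)$ on the sphere $d(o,a)=r_0$. Thus $F$ attains its minimum over the closed ball at an interior point $a$. By Proposition~\ref{red}, $\xi_a$ defines a static extension of $g_\Omega$, which satisfies items {\it 1} and {\it 2}. Since $u_a\geq1$, its energy satisfies
\begin{equation}\label{energy}
\tfrac12c_0\mu\leq\cE=F(a)\leq C_0\mu,
\end{equation}
which proves item {\it 3}. \qed

\vspace{.3cm}

\noindent{\bf Proof of Theorem~\ref{t2}.} Apply Proposition~\ref{red} with $X_0=0$, $h_\Omega=g_\Omega^t-b$ and $r_0=d(o,a)+1$, and call the resulting function $F_t$. It is smooth jointly in $t$ and the center, and $F_0=0$. Since $I'(0)=0$, only the integral over $\Omega$ in \eqref{defL} contributes at first order in $t$. Therefore
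\begin{equation}\label{limit}
t^{-1}F_t\to-\la\,\cdot\,,p\ra\quad\text{in }C^2\text{ near }a,\text{ as }t\to0.
\end{equation}
The limit has a critical point at $a$ exactly when $p$ is a multiple of $a$, and its Hessian there is $-\la a,p\ra b$. So, in a fixed small neighborhood of $a$, $F_t$ has no critical point in case {\it 1}. In case {\it 2} it has exactly one, which tends to $a$ as $t\to0$. By Proposition~\ref{red}, this proves existence in case {\it 2}.

To finish items {\it 1} and {\it 2}, we show that every static extension $(g,w)$ which is $\delta$-close to $(b,u_a)$ comes from a critical point of $F_t$ near $a$. Let $a'$ be its center. Take a small $K\in\fg$, and a small $Z\in H^{s+1}(E)$ which vanishes on $\Sigma$. With $\chi$ as above, let $\theta_K$ be the time one flow of $(1-\chi)K$, and put
$$\Phi=e^{-K}\circ\theta_K\circ\exp Z,\qquad a''=e^{-K}a'.$$
Then $\Phi$ is a diffeomorphism of $E$ which fixes $\Sigma$ pointwise, and
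$$\Phi^*(b,u_{a''})=(\theta_K\circ\exp Z)^*(b,u_{a'}).$$
Let $\xi$ represent $\Phi_*(g,w)$ relative to $(b,u_{a''})$. With $\beta$ and $\pi$ taken at the center $a''$, consider the equations
$$\Phi^*(\beta\xi)=0\ \text{ in }H^{s-1}(E),\qquad\pi\xi=0\ \text{ in }\fg^*.$$
After a change of variables in the integral defining $\pi$, both left sides involve only $(g,w)$ and pull-backs by $\Phi$ of smooth objects. So they are smooth functions of $Z$, $K$, $a'$ and $(g-b,w/u_{a'}-1)\in H^s(E)$. At the hyperbolic pair, their derivative in $(Z,K)$ is
$$-(\beta\cD Y,\pi\cD Y),\qquad Y=Z+(1-\chi)K.$$
Writing $Y=Y_K+(Y-Y_K)$ and using \eqref{bD}, we see that this derivative is an isomorphism.

For small $\delta$, the implicit function theorem gives a solution $(Z,K)$ of size $O(\delta)$. The corresponding $\xi$ has $H^s$ norm $O(\delta)$, defines a static extension, and satisfies $\beta\xi=0$ and $\pi\xi=0$. So $(\xi,0)$ solves \eqref{LS} at $a''$. By Proposition~\ref{red}, $\xi=\xi_{a''}$ and $dF_t(a'')=0$, as required.

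For the last statement, take $g^t_\Omega=(1+t\phi)b$. The derivative of the scalar curvature at $t=0$ is $-(n-1)(\Delta\phi-n\phi)$, which can be any smooth function on $\overline\Omega$. The coordinate functions of $\R^{n,1}$ are linearly independent on $\Omega$, and so every vector $p$ occurs. \qed

\begin{remark}
Inequality \eqref{energy} is a quantitative form of item 3 of Theorem~\ref{t1}. The energy of the extension controls both the integral of $R_{g_\Omega}+n(n-1)$ and the squared $H^1$ distance from $g_\Omega$ to a hyperbolic metric.
\end{remark}

\begin{remark}
Theorem~\ref{t1} is an existence theorem for metrics near the hyperbolic one. We have proved uniqueness only in the situation of Theorem~\ref{t2}, and we do not claim that the extension realizes the hyperbolic Bartnik mass. Likewise, item 1 of Theorem~\ref{t2} does not exclude extensions which stay away from the hyperbolic metric, or whose centers diverge as $t\to0$.
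\end{remark}

\end{document}
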